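\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}

\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Optimal vertex-separating path systems in random graphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of paths \emph{separates} the vertices of a graph $G$ if no two vertices lie on exactly the same paths. Let $\sp(G)$ be the least size of such a family. Lichev and Sanhueza-Matamala found the asymptotic value of $\sp(G(n,p))$ when $np\to\infty$, and asked whether $\sp(G(n,\lambda/n))/n$ converges for every $\lambda>1$.

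We prove that it does and give a formula for the limit, which determines $\sp(G(n,p))$ asymptotically for all $p$. Moreover, we determine $\sp(G(n,p))$ exactly whenever $np\ge1+\eps$. Above $np=(1/2+\eps)\log n$, it is an explicit function of $n$ and the numbers of isolated vertices and leaves. Below that point, it is the value of an optimisation problem over subgraphs of logarithmic size.
\end{abstract}

\maketitle

\section{Introduction}

To identify an unknown element of a set $\Pi$, one can ask whether it belongs to each of several subsets fixed in advance. This always succeeds precisely when the subsets \emph{separate} $\Pi$, meaning that, of any two elements, some subset contains one and not the other. The notion goes back to R\'enyi~\cite{Ren}. With arbitrary subsets, $\lceil\log_2|\Pi|\rceil$ questions are necessary and sufficient. Here $\Pi$ is the vertex set of a graph $G$ and the subsets must be vertex sets of paths, where a single vertex counts as a path. We write $\sp(G)$ for the least number of paths that separate $V(G)$.

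\subsection{Previous work on separating systems}

Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved that the \emph{edges} of every $n$-vertex graph can be separated by $O(n)$ paths; see~\cite{CNY} for recent progress on the constant. Vertex-separation was studied by Foucaud and Kov\v{s}e~\cite{FK} and, with an emphasis on trees, by Arrepol et al.~\cite{Arr} and Biniaz et al.~\cite{Bin}. The first bounds for the binomial random graph also appear in~\cite{Arr}.

To our knowledge, the strongest result on $G\sim G(n,p)$ is the main theorem of Lichev and Sanhueza-Matamala~\cite[Theorem~1.1]{LS}. It gives that $\sp(G)=\lceil\log_2n\rceil$ asymptotically almost surely (a.a.s.) if $np\ge(1+\eps)\log n$, and that a.a.s.
\begin{equation}\label{eq:LS}
\sp(G)=(1+o(1))\max\left(\log_2n,\tfrac23n^2p\,\e^{-np}\right)\qquad\text{if }np\to\infty .
\end{equation}
For constant $np\ge C(\delta)$, it gives the same estimate with relative error $\delta$. They observed that $\sp(G(n,\lambda/n))/n$ converges for $\lambda\le1$, and posed the case $\lambda>1$ as a problem~\cite[Open problem~1.3]{LS}. They also showed that one edge can change $\sp$ by a linear amount, which obstructs the usual concentration arguments.

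\subsection{Our contributions}

\subsubsection{The whole range of densities}

Our first theorem solves this problem and removes the restriction on $p$ in~\eqref{eq:LS}.

\begin{theorem}\label{thm:all}
The function $c\colon[0,\infty)\to(0,1]$ defined in~\eqref{eq:c} is continuous and, for every $p=p(n)\in[0,1]$, a.a.s.
\[\sp(G(n,p))=(1+o(1))\max\big(\log_2n,\;c(np)\,n\big).\]
In particular, $\sp(G(n,\lambda/n))/n\to c(\lambda)$ in probability for every $\lambda>0$. As $\lambda\to\infty$,
\begin{equation}\label{eq:expansion}
c(\lambda)=\Big(1+\frac{2\lambda}3\Big)\e^{-\lambda}+\frac{\lambda^3+2\lambda^2+2\lambda}{6}\,\e^{-2\lambda}+O(\lambda^4\e^{-3\lambda}).
\end{equation}
\end{theorem}

\subsubsection{The exact value around the connectivity threshold}

Let $X_0$ and $X_1$ be the numbers of isolated vertices and of leaves of $G$. One vertex may be left out of all the paths, so we set
\[(x_0,x_1)=\begin{cases}(X_0-1,\;X_1)&\text{if }X_0\ge1,\\ (0,\;\max(X_1-1,0))&\text{if }X_0=0.\end{cases}\]

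\begin{theorem}\label{thm:dense}
Fix $\eps>0$ and let $G\sim G(n,p)$ with $np\ge(1/2+\eps)\log n$. Then a.a.s.
\[\sp(G)=x_0+\max\big(\lceil\log_2(n-x_0)\rceil,\;\lceil2x_1/3\rceil\big).\]
\end{theorem}

It follows that the limiting probability of optimal separation has a jump inside the connectivity window.

\begin{corollary}\label{cor:window}
Let $np=\log n+\gamma$ with $\gamma$ fixed, and let $n\to\infty$ through integers such that $n-1$ is not a power of $2$. Set $\gamma_0=\log(\frac23\log2)$. Then
\[\mathbb P\big(\sp(G(n,p))=\lceil\log_2n\rceil\big)\to\begin{cases}0&\text{if }\gamma<\gamma_0,\\ (1+\e^{-\gamma})\exp(-\e^{-\gamma})&\text{if }\gamma>\gamma_0.\end{cases}\]
\end{corollary}

\subsubsection{The exact value in sparse random graphs}

The \emph{skeleton} of an $n$-vertex graph $G$ is the set $B$ of vertices $v$ such that, after deleting any set of at most two other vertices, the component of $v$ has at least $(\log n)^2$ vertices. The vertex sets of the components of $G-B$ are the \emph{pieces}. The neighbourhood $N(S)$ of a piece $S$ has at most two vertices (Lemma~\ref{lem:two}).

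\begin{definition}\label{def:local}
Let $S$ be a piece. An \emph{inner path} is a path in $G[S]$. A \emph{stub} is a path with one end in $N(S)$ and all other vertices in $S$. A \emph{crossing} is a path with both ends in $N(S)$ and all other vertices in $S$. Stubs and crossings must meet $S$.

A \emph{local solution} for $S$ is a multiset of inner paths and stubs which, together with all the crossings, covers and separates $S$. A stub in it is \emph{heavy} if it contains a vertex of $S$ that lies on no other member and on no crossing. Otherwise the stub is \emph{light}. A local solution with $z$ inner paths, $a$ heavy stubs and $b$ light stubs has \emph{type} $(z,a,b)$.

A \emph{plan} consists of one local solution for every piece. Its type $(z,a,b)$ is the sum of their types, and its \emph{cost} is $z+\max(a,\lceil(a+b)/2\rceil)$. Let $\Phi(G)$ be the least cost of a plan.
\end{definition}

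For $\theta\in[1/2,1]$, let $w_\theta(S)$ be the minimum of $z+\theta a+(1-\theta)b$ over the local solutions for $S$, and let $W_\theta(G)$ be the sum of $w_\theta(S)$ over all pieces. The weight $w_\theta(S)$ depends only on the edges meeting $S$, and $0\le w_\theta(S)\le|S|$. For example, a one-vertex piece with zero, one or two neighbours has $w_{2/3}$ equal to $1$, $2/3$ or $0$, respectively. The values $\theta=2/3$ and $\theta=1/2$ mirror the two lower bounds for trees in~\cite{Arr}.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ with the following property. Fix $\eps>0$ and let $G\sim G(n,p)$ with $1+\eps\le np\le(1-\eps)\log n$. Then a.a.s.\ every piece has $O(\log n)$ vertices, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sp(G)=\Phi(G)-1=\max_{\theta\in[1/2,1]}W_\theta(G)+O(\log n)$;
\item if $np\ge C$, then $\sp(G)=\lceil W_{2/3}(G)\rceil-1$.
\end{enumerate}
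\end{theorem}

We can now define $c$. For $k\ge1$ and $j\in\{0,1,2\}$, let $\cT_{k,j}$ be the set of the $k^{k-2+j}$ trees obtained from a tree on $[k]$ by joining each of $j$ further labelled vertices to one vertex of $[k]$. For $T\in\cT_{k,j}$, define $w_\theta(T)$ by treating $[k]$ as a piece. Let $\beta(\lambda)$ be the largest solution of $\beta=1-\e^{-\lambda\beta}$, and let $q_i$ be the probability that a Poisson variable with mean $\lambda\beta(\lambda)$ is at least $i$. With $\pi_0=1$, $\pi_1=q_3$ and $\pi_2=q_2^2$, set
\begin{equation}\label{eq:c}
c_\theta(\lambda)=\sum_{j=0}^2\sum_{k\ge1}\pi_j\frac{\lambda^{k+j-1}\e^{-\lambda k}}{j!\,k!}\sum_{T\in\cT_{k,j}}w_\theta(T),\qquad c(\lambda)=\max_{\theta\in[1/2,1]}c_\theta(\lambda).
\end{equation}

Each $w_\theta(T)$ is given by a finite computation, but we have no closed form for it. When $np\le1+o(1)$, we obtain only the asymptotic value of $\sp$. We also leave the following question open.

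\begin{problem}
Can the assumption $np\ge C$ be dropped from Theorem~\ref{thm:sparse}(ii)?
\end{problem}

\subsection{Outline of the proofs}

\subsubsection{Below the connectivity threshold}
The ends of the paths in a separating system form a plan, and no path has two heavy ends. This gives the lower bound in Theorem~\ref{thm:sparse}. For the upper bound, we pair up the stubs of an optimal plan and join each pair through the skeleton. The main step is to show that $n^{o(1)}$ of these joining paths, whose ends are prescribed, can be routed so as to separate the skeleton.

Reducing a global parameter to the small components outside a well-connected core is an idea used by Anastos and Frieze~\cite{AF} for longest cycles and by Alon and Anastos~\cite{AA} for Hamilton completion. Their cores are robustly Hamiltonian, which requires a large average degree. We need only 3-connectivity and weak expansion, and these hold for every $\lambda>1$. The routing combines depth-first search in expanders (see~\cite{Kri}) with short connections between large sets, as used by Koml\'os and Szemer\'edi~\cite{KS} and by Liu and Montgomery~\cite{LM}.

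\subsubsection{Around the connectivity threshold}
Here we first decide which paths will contain each vertex. Vertices of low degree are handled directly. Almost all the others are paired and receive complementary codes, in an order chosen by the Local Lemma. This is a one-round variant of~\cite[Lemma~3.4]{LS}. As in~\cite{LS}, the paths are then found by P\'osa rotations~\cite{Pos} and the sparsification argument of Lee and Sudakov~\cite{LeeS}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:local} treats local solutions, Section~\ref{sec:structure} describes the skeleton, and Section~\ref{sec:routing} contains the routing argument. Theorems~\ref{thm:sparse}, \ref{thm:dense} and~\ref{thm:all} are proved in Sections~\ref{sec:sparse}, \ref{sec:dense} and~\ref{sec:limit}, respectively.

\section{Preliminaries}\label{sec:prelim}

We use Chernoff's inequality and the symmetric Local Lemma~\cite{AS}. The latter says that finitely many events of probability at most $q$, each mutually independent of all but $D$ of the others, can be avoided simultaneously if $\e q(D+1)\le1$. We also need the following classical facts.

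\begin{lemma}[see~\cite{Bol} and~{\cite[Chapter~2]{vdH}}]\label{lem:standard}
Fix $\eps>0$ and let $G\sim G(n,p)$ with $d=np\le2\log n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A.a.s.\ $\Delta(G)\le10\log n$.
\item If $nd\e^{-d}\to\infty$, then a.a.s.\ $X_1=(1+o(1))nd\e^{-d}$. If $d\le(1-\eps)\log n$, then a.a.s.\ $X_0\ge1$. If $d=\log n+\gamma$ with $\gamma$ fixed, then $X_0$ is asymptotically Poisson with mean $\e^{-\gamma}$.
\item If $d\ge1+\eps$, then a.a.s.\ one component has $(\beta(d)+o(1))n$ vertices and the others have $O(\log n)$. If $d\ge0.9\log n$, the others are a.a.s.\ isolated vertices.
\item Let $d\to\lambda<\infty$, and fix $R$ and a bounded function of rooted graphs. Its average over the balls of radius $R$ in $G$ converges in probability to its expectation on the first $R$ generations of a Poisson$(\lambda)$ Galton--Watson tree.
\end{enumerate}
\end{lemma}

The next lemma is a standard consequence of Menger's theorem.

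\begin{lemma}\label{lem:menger}
Let $u\ne v$ be vertices of a $2$-connected graph. Every vertex and every edge lies on a $u$--$v$ path. For every cycle, there are two disjoint paths, starting at $u$ and $v$, each of which meets the cycle exactly in its last vertex.
\end{lemma}

\subsection{Notation and terminology}
Throughout, $d=np$, $\log$ is the natural logarithm and $n$ is large. We write $N_G(A)$ for the set of vertices outside $A$ with a neighbour in $A$. A vertex set is \emph{connected} if it induces a connected graph. A piece is \emph{pendant} if it has exactly one neighbour, and a \emph{leaf piece} is a pendant piece with one vertex. By passing to subsequences, we may always assume that $d$ has a limit in $[0,\infty]$. We set
\[\rho=\lceil(\log n)^{1/2}\rceil,\qquad M=\exp((\log n)^{2/3}),\qquad\alpha=(\log n)^{-6}.\]
Thus $2^\rho$ exceeds every fixed power of $\log n$, while $(\log n)^{O(\rho)}=M^{o(1)}$ and $M=n^{o(1)}$.

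\section{Local solutions and the lower bound}\label{sec:local}

In this section $G$ is an arbitrary graph.

\begin{lemma}\label{lem:two}
Every piece has at most two neighbours.
\end{lemma}
\begin{proof}
Suppose that a piece $S$ has three neighbours $u_1,u_2,u_3\in B$. Attach them as leaves to a spanning tree of $G[S]$. In the resulting tree, some $v\in S$ is joined to $u_1,u_2,u_3$ by paths that share only $v$. Deleting two vertices other than $v$ leaves one of these paths intact, so $v\in B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\sp(G)\ge\Phi(G)-1$.
\end{lemma}
\begin{proof}
A separating system misses at most one vertex, so some family of at most $\sp(G)+1$ paths covers and separates $V(G)$. For each path $P$ in it and each piece $S$, take the maximal subpaths of $P$ inside $S$, each extended by the adjacent vertices of $P$. These are inner paths, stubs and crossings. The inner paths and stubs, counted with multiplicity, form a local solution for $S$. We obtain a plan, of type $(z,a,b)$ say.

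Exactly $z$ paths of the family lie inside pieces, and every other path yields at most two stubs. If $P$ yielded two heavy stubs, then two distinct vertices would lie on $P$ and on no other path of the family, which is impossible. So there are at least $\max(a,\lceil(a+b)/2\rceil)$ other paths.
\end{proof}

\begin{lemma}\label{lem:prune}
Every local solution for $S$ contains a local solution with at most $2|S|$ members whose type is no larger in any coordinate.
\end{lemma}
\begin{proof}
Add to $S$ a dummy element lying on no path, and partition this set according to the crossings containing each element. Select members one at a time, each refining the current partition, until all parts are singletons. This takes at most $|S|$ members. Next, for every vertex of $S$ that lies on two original members but on only one selected member, select a second one. A selected stub is now heavy if and only if it was heavy originally.
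\end{proof}

\begin{lemma}\label{lem:dual}
If all pieces have at most $k$ vertices, then $0\le\Phi(G)-\max_\theta W_\theta(G)\le4k+1$.
\end{lemma}
\begin{proof}
The first inequality holds since $\theta a+(1-\theta)b\le\max(a,(a+b)/2)$ for $\theta\in[1/2,1]$.

For the second, by Lemma~\ref{lem:prune} we need only consider local solutions with at most $2k$ members. Then $W_\theta(G)$ is the minimum of finitely many linear functions of $\theta$, one of slope $a-b$ for each plan. Let $\theta^*$ be a maximiser, and call a plan \emph{tight} if each of its local solutions attains $w_{\theta^*}$. If $\theta^*>1/2$, some tight plan has $a\ge b$. If $\theta^*<1$, some tight plan has $a\le b$.

When $\theta^*=1$, the first plan costs $W_1(G)$. When $\theta^*=1/2$, the second costs $\lceil W_{1/2}(G)\rceil$. Otherwise, change the first plan into the second one piece at a time. Along the way we meet a tight plan with $|a-b|\le4k$. It costs at most $z+\max(a,b)\le W_{\theta^*}(G)+4k$.
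\end{proof}

\section{The skeleton of a sparse random graph}\label{sec:structure}

In this section $G\sim G(n,p)$ with $1+\eps\le d\le\log n$.

\subsection{Counting pieces}

Let $Z_{k,j}$ be the number of connected sets with $k$ vertices and exactly $j$ neighbours. Choosing a spanning tree and the neighbours gives
\begin{equation}\label{eq:Z}
\mathbb E[Z_{k,j}]\le\binom nkk^{k-2}p^{k-1}\binom nj(kp)^j(1-p)^{k(n-k-j)}\le n\e^kd^{k-1}\frac{(kd)^j}{j!}\e^{-dk(1-(k+j)/n)}.
\end{equation}
There is $\kappa=\kappa(\eps)>0$ such that $d\e^{1-d}\le\e^{-\kappa d}$ for all $d\ge1+\eps$. Fix a small $\eta>0$ with $3\eta+\eta\log(1/\eta)\le\kappa/2$. Since $(kd)^j/j!\le\eta^{-j}\e^{\eta kd}$, we obtain
\begin{equation}\label{eq:tail}
\mathbb E[Z_{k,j}]\le\eta^{-2}n\e^{-\kappa dk/2}\qquad\text{for }k\le\eta n\text{ and }j\le\eta k+2.
\end{equation}

For $T\in\cT_{k,j}$, an \emph{occurrence} of $T$ is an injection $\varphi\colon V(T)\to V(G)$ such that the edges of $G$ meeting $\varphi([k])$ are exactly the images of the edges of $T$. Let $N_T$ be the number of occurrences for which $\varphi([k])$ is a piece.

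\begin{lemma}\label{lem:census}
Suppose that $d\to\lambda\in(1,\infty)$. Then $|B|/n\to q_3$ and, for every fixed $T\in\cT_{k,j}$, $N_T/n\to\pi_j\lambda^{k+j-1}\e^{-\lambda k}$, both in probability.
\end{lemma}
\begin{proof}
Let $B_R$ be the set of vertices $v$ at which there start three paths of length $R$ sharing only $v$. By Lemma~\ref{lem:standard}(d), $|B_R|/n$ converges in probability, and the limit tends to $q_3$ as $R\to\infty$.

Fix a vertex $v$. A.a.s.\ its ball of radius $R$ is a tree with fewer than $(\log n)^2$ vertices. If in addition $v\notin B_R$, then deleting at most two neighbours of $v$ confines its component to this ball. Hence $\mathbb P(v\in B\setminus B_R)=o(1)$.

Next, expose the neighbours of $v$. Run a breadth-first search from each of them in turn, using only undiscovered vertices and stopping each search once it has $\lceil(\log n)^2\rceil$ vertices. A.a.s.\ only polylogarithmically many vertices are discovered, so the searches can be coupled with independent Poisson$(d)$ branching processes with failure probability $o(1)$. Therefore three searches reach their full size with probability at least $q_3-o(1)$, and in that case $v\in B$. It follows that
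\begin{equation}\label{eq:BR}
\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb E|B\triangle B_R|/n=0,
\end{equation}
which proves the first assertion.

For any occurrence $\varphi$, the set $\varphi([k])$ is disjoint from $B$, so it is a piece exactly when its $j$ neighbours lie in $B$. Let $N_{T,R}$ count the occurrences for which they lie in $B_R$. By Lemma~\ref{lem:standard}(d) and a computation of the mean, $N_{T,R}/n\to\pi_{j,R}\lambda^{k+j-1}\e^{-\lambda k}$ in probability. Here $\pi_{j,R}$ is the probability that the $j$ extra vertices of $T$ all have the property defining $B_R$ after independent Galton--Watson trees are grown from them.

As $R\to\infty$, this property becomes that of having three infinite branches. For $j=1$, it requires three children with infinite progeny. For $j=2$, both vertices have it if and only if each has at least two such children. Thus $\pi_{j,R}\to\pi_j$. Finally, $|N_T-N_{T,R}|=O_k(\sum_{v\in B\triangle B_R}\deg(v))$, and the result follows from~\eqref{eq:BR} and the Cauchy--Schwarz inequality.
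\end{proof}

\subsection{Connectivity and expansion}

A \emph{lift} of a pair $u,v\in B$ is an edge $uv$ of $G$ or a crossing with ends $u$ and $v$. Let $K$ be the simple graph on $B$ whose edges are the pairs that have a lift. By Lemma~\ref{lem:two}, $\Delta(K)\le\Delta(G)$, and replacing each edge of a path of $K$ by one of its lifts gives a path of $G$.

The vertices and edges of $K$ are its \emph{elements}. A vertex is \emph{regular} if its ball of radius $\rho$ in $K$ induces a tree. An edge is \emph{regular} if its ends are regular and it has only one lift.

\begin{lemma}\label{lem:structure}
A.a.s.\ the following properties hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $\Delta(G)\le10\log n$ and every piece has $O(\log n)$ vertices.
\item\label{A2} $K$ is $3$-connected.
\item\label{A3} $|N_K(A)|\ge\alpha|A|$ for all $A\subseteq B$ with $|A|\le|B|/2$.
\item\label{A4} All but at most $M$ elements of $K$ are regular.
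\end{enumerate}
\end{lemma}
\begin{proof}
The degree bound is Lemma~\ref{lem:standard}(a). Let $\Gamma$ be the vertex set of the giant component, so that a.a.s.\ $B\subseteq\Gamma$. By~\eqref{eq:tail}, there is $C_1=C_1(\eps)$ such that a.a.s.
\begin{equation}\label{eq:small}
\text{every connected set of size }k\in[C_1\log n,\eta n]\text{ has more than }\eta k\text{ neighbours.}
\end{equation}
We need a weak form of the expansion of the giant component. Sharper forms appear in~\cite{BKW,FR}; we include a proof that covers our whole range of $d$.

\begin{claim}\label{cl:giant}
A.a.s.\ at least $|A|/(\log n)^4$ edges leave every $A\subseteq\Gamma$ with $|A|\le|\Gamma|/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:giant}]
If $|A|\le\eta n$, sum over the components of $G[A]$. At least one edge leaves each of them, and~\eqref{eq:small} applies to those with at least $C_1\log n$ vertices.

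For larger $A$, write $G=G_1\cup G_2$ with independent $G_1\sim G(n,p_1)$ and $G_2\sim G(n,\zeta/n)$, where $p_1\ge p-\zeta/n$. As $\beta$ is uniformly continuous, we can fix $\zeta\in(0,\eps/2)$ so that a.a.s.\ the giant component of $G_1$ misses at most $\eta n/4$ vertices of $\Gamma$. Partition this component into connected \emph{cells} with between $\log n$ and $(\log n)^3$ vertices. To do so, repeatedly cut a minimal rooted subtree with at least $\log n$ vertices off a spanning tree, and merge the remainder with an adjacent cell.

By Chernoff's inequality and a union bound over at most $3^{n/\log n}$ choices, a.a.s.\ $G_2$ has at least $\zeta\eta^2n/8$ edges between any two disjoint unions of cells with at least $\eta n/2$ vertices each. Suppose that $|A|>\eta n$ and that fewer than $n/(\log n)^4$ edges leave $A$. The cells meeting both $A$ and $\Gamma\setminus A$ then cover at most $n/\log n$ vertices. So each of these two sets contains such a union of cells, a contradiction.
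\end{proof}

Let $|X|\le2$. By~\eqref{eq:small}, a component of $G-X$ with at least $C_1\log n$ vertices has more than $\eta n$ vertices. At most $20\log n$ edges leave it, so by Claim~\ref{cl:giant} there is at most one such component. It contains $B\setminus X$, and hence $K-X$ is connected. Moreover, $B$ grows when edges are added to $G$, so a.a.s.\ $|B|=\Omega(n)$ by Lemma~\ref{lem:census} with $\lambda=1+\eps$. This proves~\ref{A2}. A piece $S$ is a component of $G-N(S)$ that misses the non-empty set $B\setminus N(S)$. Thus $|S|<C_1\log n$, which proves~\ref{A1}.

For~\ref{A3}, let $A'$ be the union of $A$ and all pieces with a neighbour in $A$. Both $A'$ and $\Gamma\setminus A'$ have at least $|A|$ vertices, and every edge leaving $A'$ ends in $N_K(A)$. By Claim~\ref{cl:giant}, $\Delta(G)|N_K(A)|\ge|A|/(\log n)^4$.

For~\ref{A4}, consider the pairs of sets $R\subseteq U$ with $|R|\le2\rho+1$ and $|U|\le(\log n)^2$ such that $G[U]$ is connected and contains a cycle, and no edge joins $U\setminus R$ to $V(G)\setminus U$. The expected number of them with $|U|=k$ and $|R|=j$ is at most
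\[\binom nkk^jk^kp^k(1-p)^{(k-j)(n-k)}\le k^j(\e d)^k\e^{-(1-\eta)d(k-j)}\le(\e dk)^j=M^{o(1)}.\]
So a.a.s.\ there are at most $M^{1/2}$ such pairs in total. By~\ref{A1}, the vertex set of every cycle of length at most $2\rho+1$ in $K$ occurs as a set $R$: to get $U$, add the pieces used by a lift of the cycle. Likewise, the two ends of every edge with two lifts occur as a set $R$. Every irregular element therefore has a vertex within distance $\rho$ in $K$ of some such $R$. There are at most $M^{1/2+o(1)}$ such elements.
\end{proof}

\begin{corollary}\label{cor:LLN}
Let $Y$ be the number of vertices in pieces of size at least $2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\to\lambda\in(1,\infty)$, then $\max_\theta|W_\theta(G)/n-c_\theta(\lambda)|\to0$ in probability.
\item For an absolute constant $C$, if $C\le d\le(1-\eps)\log n$, then a.a.s.\ $Y\le X_1/200$.
\item If $d\ge(1/2+\eps)\log n$, then a.a.s.\ $Y=0$.
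\end{enumerate}
\end{corollary}
\begin{proof}
Let $d\to\lambda<\infty$. By~\ref{A1} and~\eqref{eq:tail}, the proportion of vertices in pieces of size above $k_0$ tends to $0$ in probability as $n\to\infty$ and then $k_0\to\infty$. A piece with $k\le k_0$ vertices and $j$ neighbours is counted exactly $j!\,k!$ times in $\sum_{T\in\cT_{k,j}}N_T$, unless it meets a cycle of length at most $k_0+2$. The expected number of such cycles is bounded. Since $0\le w_\theta(S)\le|S|$, part~(a) follows from Lemma~\ref{lem:census}. The same argument shows that $Y/n$ converges in probability to a constant.

For $2\le d\le\log n$, a.a.s.\ $Y\le\sum_{j\le2}\sum_{2\le k\le(\log n)^2}kZ_{k,j}$. By~\eqref{eq:Z}, this sum has mean $O(nd^3\e^{-2d})$, with an absolute implied constant. Markov's inequality gives~(c), and with Lemma~\ref{lem:standard}(b) it gives~(b) when $d\to\infty$. When $d\to\lambda<\infty$, the limit of $Y/n$ is $O(\lambda^3\e^{-2\lambda})$, which gives~(b) for large $C$.
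\end{proof}

\section{Separating the skeleton by paths with prescribed ends}\label{sec:routing}

In this section $G$ is any graph satisfying \ref{A1}--\ref{A4}. A \emph{transit vertex} is a vertex that lies in $B$ or on a crossing. Two transit vertices are \emph{equivalent} if they are equal, or if they lie in the same piece and on the same crossings. A path with both ends in $B$ contains only transit vertices, and it does not separate equivalent ones.

\begin{proposition}\label{prop:routing}
Let $t=\lceil M^3\rceil$ and let $u_1,v_1,\dots,u_t,v_t\in B$ be distinct. There are $u_i$--$v_i$ paths in $G$, one for each $i\in[t]$, such that every two inequivalent transit vertices are separated and every transit vertex lies on at least two of the paths.
\end{proposition}

Set $\ell=(\log n)^8$. We start with the usual connection lemma for expanders.

\begin{lemma}\label{lem:connect}
Let $F\subseteq B$, and let $A_1,A_2\subseteq B\setminus F$ be non-empty sets of size at least $2|F|/\alpha$. Then $K-F$ has a path of length at most $\ell$ from $A_1$ to $A_2$.
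\end{lemma}
\begin{proof}
By~\ref{A3}, the balls around $A_i$ in $K-F$ grow by a factor of at least $1+\alpha/2$ per step until they have more than $|B|/2$ vertices. So the two balls of radius $\lfloor\ell/2\rfloor$ meet.
\end{proof}

We regard paths and cycles of $K$ as sets of elements.

\begin{lemma}\label{lem:many}
Let $\cX$ be a family of at least $M^2$ pairwise disjoint pairs of regular elements, and let $u,v\in B$ be distinct. Then some $u$--$v$ path in $K$ separates at least $|\cX|/M^2$ of the pairs.
\end{lemma}
\begin{proof}
\emph{Step 1: Gadgets.} Set $s=2^{\rho-2}$. Write each pair as $(x,y)$ so that $y$ is not an end of $x$, and choose a vertex $y'\in V(y)\setminus V(x)$. Every cycle containing $x$ and avoiding $y'$ separates the pair.

The ball of radius $\rho$ around a vertex of $x$ is a tree, and $\delta(K)\ge3$. Deleting $V(x)$ breaks this ball into rooted trees, each with at least $s$ vertices and depth at most $\rho$. If $x$ is a vertex, at least three of them hang from it. If $x$ is an edge, at least two hang from each end. Choose two that avoid $y'$, one at each end if $x$ is an edge, and prune each to a rooted subtree with exactly $s$ vertices. We call these the \emph{arms}. The \emph{gadget} of the pair consists of the \emph{centre} $x$, the two arms and the \emph{forbidden vertex} $y'$.

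Every vertex lies in at most $(\log n)^{O(\rho)}$ gadgets, and a gadget has at most $2s+3$ vertices. So we can greedily select $r\ge|\cX|/M\ge M$ vertex-disjoint gadgets. Discard the rest and set $h=\lceil\alpha r/20\rceil$.

\medskip\noindent\emph{Step 2: Depth-first search.} Each gadget is \emph{fresh}, \emph{active} or \emph{dead}, and initially all are fresh. The active gadgets form a stack. When a gadget becomes active, one of its arms is permanently named its \emph{exit}. The exits and the arms of fresh gadgets are \emph{protected}. We also maintain a set $F$, which initially consists of the vertices of all centres and all forbidden vertices.

A \emph{link} from a gadget is a path of length at most $\ell$ from its exit to an arm of a fresh gadget, whose internal vertices avoid $F$ and all protected arms. Repeat the following steps.
\begin{itemize}
\item If the stack is empty, push a fresh gadget and name either arm its exit.
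\item If there is no link from the top gadget, pop it and declare it dead.
\item Otherwise, take a link from the top gadget, ending in an arm $A$ of a fresh gadget $g$, and extend it inside $A$ to the root of $A$. Add all vertices of the extended link except the first to $F$. Push $g$ and name its other arm the exit.
\end{itemize}
At all times, $F$ is disjoint from the protected arms and $|F|\le r(3+\ell+\rho)\le2r\ell$.

We claim that the stack reaches height $h$. If not, consider a moment at which exactly $\lceil r/3\rceil$ gadgets are dead. At least $r/3$ gadgets are then fresh. Let $A_1$ be the union of the exits of dead gadgets, $A_2$ the union of the arms of fresh gadgets, and $F'$ the union of $F$ and the exits of active gadgets. Then $|A_1|,|A_2|\ge rs/3$ and $|F'|\le2r\ell+hs\le\alpha rs/6$.

By Lemma~\ref{lem:connect}, a shortest path $P$ from $A_1$ to $A_2$ in $K-F'$ has length at most $\ell$. It starts in the exit of a dead gadget $g$, and its internal vertices avoid $F$ and all exits. Stop $P$ at its first vertex in an arm of a gadget that was fresh when $g$ died. The resulting path was a link from $g$ at that time, a contradiction.

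\medskip\noindent\emph{Step 3: Closing a cycle.} Stop when the stack is $g_1,\dots,g_h$, with exits $E_1,\dots,E_h$. For each $i<h$, walk inside $E_i$ from its root to the start of the extended link to $g_{i+1}$. Follow that link, and pass through the centre of $g_{i+1}$ to the root of $E_{i+1}$. By the choice of $F$, these walks concatenate to a path $Q$. It contains the centres of $g_2,\dots,g_h$, no forbidden vertex, and at most $\rho+1$ vertices of each $E_i$, including the root.

The sets $\bigcup_{i\le h/3}E_i\setminus V(Q)$ and $\bigcup_{j\ge2h/3}E_j\setminus V(Q)$ have at least $hs/4$ vertices each, while $|F\cup V(Q)|\le3r\ell\le\alpha hs/8$. By Lemma~\ref{lem:connect}, they are joined by a path avoiding $F\cup V(Q)$. Take a shortest one, say from $E_i$ to $E_j$, and extend its ends towards the roots of these two trees until they meet $Q$. This closes a cycle $O$ that contains the centres of $g_{i+1},\dots,g_j$ and no forbidden vertex. So $O$ separates at least $h/3$ pairs.

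\medskip\noindent\emph{Step 4: Prescribing the ends.} By Lemma~\ref{lem:menger}, there are disjoint paths from $u$ and $v$ to $O$, ending at $u'$ and $v'$, say. With the two arcs of $O$ between $u'$ and $v'$, they form two $u$--$v$ paths whose symmetric difference is $O\setminus\{u',v'\}$. This set separates at least $h/3-2$ pairs. A pair separated by the symmetric difference of two sets is separated by one of them. Hence one of the two paths separates at least $h/6-1\ge|\cX|/M^2$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:routing}]
We choose the paths in three rounds, each time using a new pair $(u_i,v_i)$.

In the first round we choose paths in $K$. Partition the regular elements according to the chosen paths containing them, and let $\Psi=\sum|D|\log_2|D|$, where $D$ runs over the parts. If $m$ elements lie in parts of size at least two, then $m\le\Psi\le2m\log_2n$. While $m\ge3M^2$, choose at least $m/3$ disjoint pairs, each inside a part, and apply Lemma~\ref{lem:many}. In every pair separated by the new path, the part of at least one member shrinks by a factor of at least two. So $\Psi$ drops by at least $m/(3M^2)\ge\Psi/(6M^2\log_2n)$, and the round ends after $O(M^2(\log n)^2)$ steps. Lift the chosen paths to $G$.

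For a transit vertex $x$, let $\bar x=x$ if $x\in B$, and let $\bar x$ be the edge $N(S)$ of $K$ if $x$ lies in the piece $S$. Call $x$ \emph{settled} if $\bar x$ is regular and forms a part on its own. Two settled vertices $x,y$ are equivalent if $\bar x=\bar y$, and are separated by the lifted paths otherwise. By~\ref{A1} and~\ref{A4}, only $O(M^2(\log n)^2)$ transit vertices are not settled.

In the second round, suppose that two inequivalent transit vertices $x,y$ are not yet separated. Take an unused pair $(u_i,v_i)$ containing neither of them. If $\bar x\ne\bar y$, we may assume that $\bar y$ is not an end of $\bar x$. The graph $K-\bar y$ is $2$-connected, so it has a $u_i$--$v_i$ path through $\bar x$. A suitable lift of this path contains $x$ and not $y$. If $\bar x=\bar y$, then some lift of this edge contains exactly one of $x$ and $y$, and we use it to lift a $u_i$--$v_i$ path through $\bar x$.

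Each such path strictly refines the partition of the equivalence classes according to the paths containing them. The settled classes were already in distinct parts, so this round also ends after $O(M^2(\log n)^2)$ steps.

If $t'$ paths have now been chosen, at most $t'+1$ equivalence classes lie on fewer than two of them. In the third round, add two paths through each such class, using Lemma~\ref{lem:menger}. In total we have used $O(M^2(\log n)^2)=o(t)$ pairs. Join the remaining pairs arbitrarily.
\end{proof}

\section{Separating sparse random graphs: proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

Call a plan \emph{rich} if each of its local solutions has at most $(\log n)^2$ members, at least $M^4$ pendant pieces have a heavy stub, and at least $M^4$ pendant pieces have a light stub.

\begin{lemma}\label{lem:assemble}
Suppose that $G$ satisfies \ref{A1}--\ref{A4} and has an isolated vertex. If some rich plan has cost $f$, then $\sp(G)\le f-1$.
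\end{lemma}
\begin{proof}
\emph{Step 1: Pairing the stubs.} Let the plan have type $(z,a,b)$ and set $m=\min(b,\lfloor(a+b)/2\rfloor)$. Then $m\ge M^4$ and $f=z+a+b-m$. Greedily choose $t=\lceil M^3\rceil$ \emph{special pairs}, each consisting of a heavy stub followed by a light stub, from $2t$ pendant pieces with distinct neighbours. Extend them to $m$ disjoint ordered pairs of stubs whose second entries are all light.

The pairs define a multigraph on the pieces with maximum degree at most $(\log n)^2$, in which the special pairs form a matching. We make it simple. If it is not, some non-special pair is a loop or is parallel to another pair. Since $m>t+O((\log n)^4)$, there is a second non-special pair whose pieces are neither equal nor adjacent to those of the first. Exchange the second entries of these two pairs. This destroys at most one adjacency between distinct pieces and creates more than it destroys, so the process terminates.

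\medskip\noindent\emph{Step 2: Joining the stubs.} Join the special pairs using Proposition~\ref{prop:routing}. The joining paths avoid all pendant pieces, so we obtain $t$ paths, which we call \emph{special}. Every other pair lies in two distinct pieces $S$ and $S'$. By~\ref{A2}, $K$ remains connected after deleting whichever of $N(S)$ and $N(S')$ are edges. So the two stubs can be joined by a path avoiding $S\cup S'$. Together with the inner paths and the unpaired stubs, this gives $f$ paths. Each member of the local solution for a piece $S$ lies in one of them, and that path has no further vertex in $S$.

\medskip\noindent\emph{Step 3: Separation.} The special paths cover the transit vertices, and the local solutions cover all other vertices. Let $x\ne y$ be vertices.
\begin{itemize}
\item If they lie in the same piece and on the same crossings, then a member of the local solution separates them, and so does the path containing that member.
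\item If they are inequivalent transit vertices, then a special path separates them.
\item If only $x$ is a transit vertex, then $x$ lies on at least two special paths and $y$ lies on at most one.
\item Suppose that neither is a transit vertex, that they lie in different pieces $S$ and $S'$, and that they are not separated. Every path through them then comes from a pair with one stub in $S$ and one in $S'$. There is at most one such pair. So each of $x$ and $y$ lies on a single member of its local solution, and both stubs of the pair are heavy, a contradiction.
\end{itemize}
Thus the paths cover and separate $V(G)$. One of them consists of an isolated vertex, and we may remove it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
A.a.s.\ $G$ satisfies \ref{A1}--\ref{A4} and has an isolated vertex. By Lemmas~\ref{lem:lower} and~\ref{lem:dual},
\[\sp(G)+1\ge\Phi(G)\ge\lceil W_{2/3}(G)\rceil\qquad\text{and}\qquad\Phi(G)=\max_\theta W_\theta(G)+O(\log n).\]
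By Lemma~\ref{lem:assemble}, it suffices to find a rich plan of cost $\lceil W_{2/3}(G)\rceil$ when $d\ge C$, and one of cost $\Phi(G)$ when $d\to\lambda\in(1,\infty)$.

Let $L$ be the number of leaf pieces. A leaf piece has a local solution of type $(0,1,0)$ and one of type $(0,0,2)$, consisting of one or two copies of its edge. We call the piece \emph{single} or \emph{double} accordingly. Both solutions attain $w_{2/3}$.

\medskip\noindent\emph{Case 1: $d\ge C$.} No leaf of $G$ lies in $B$, so $L\ge X_1-Y$. By Corollary~\ref{cor:LLN}(b), a.a.s.\ $Y\le L/100$ and $L\ge n^{\eps/2}$. For every piece $S$ other than the leaf pieces, take a local solution attaining $w_{2/3}(S)$ with at most $2|S|$ members. The one-vertex pieces among these use no stubs. So the total numbers $a_0$ and $b_0$ of heavy and light stubs satisfy $a_0+b_0\le2Y$.

Make $\lfloor(L+a_0-b_0)/3\rfloor\in[L/4,L/2]$ leaf pieces double and the rest single. The resulting plan is rich and has $a-b\in\{0,1,2\}$. Its cost is $z+a$, while $W_{2/3}(G)=z+a-(a-b)/3$. So its cost is $\lceil W_{2/3}(G)\rceil$.

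\medskip\noindent\emph{Case 2: $d\to\lambda\in(1,\infty)$.} A \emph{tail} is a pendant piece consisting of a leaf and its neighbour of degree two. By Lemma~\ref{lem:census}, a.a.s.\ there are $\Omega(n)$ tails and $\Omega(n)$ leaf pieces. A tail has local solutions of types $(0,1,1)$ and $(0,0,3)$. Each of its local solutions has at least two members, and at least three if $z=a=0$.

The cost of a plan does not increase if we decrease a coordinate of its type, move a unit from $z$ to $a$, or move a unit from $a$ to $b$. Hence there is a plan of cost $\Phi(G)$ in which every tail has one of the two types above and every leaf piece is single or double. Choose such a plan with as many single leaf pieces as possible.

We claim that at least $2L/3$ leaf pieces are single. We may assume that some leaf piece $S$ is double. If a piece other than a leaf piece had a heavy stub, we could duplicate that stub, changing the type by $(0,-1,2)$, and make $S$ single. This would preserve the type of the plan and contradict our choice. So $a$ is the number of single leaf pieces. Also, making $S$ single without any other change replaces $(a,b)$ by $(a+1,b-2)$ and must increase the cost. This forces $a\ge b\ge2(L-a)$, which proves the claim.

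Every tail has a light stub. Applying Lemma~\ref{lem:prune} to the pieces other than tails and leaf pieces therefore gives a rich plan of cost $\Phi(G)$.
\end{proof}

\section{The critical regime: proof of Theorem~\ref{thm:dense}}\label{sec:dense}

\subsection{Hamilton cycles through a matching}

In the next lemma, the pairs of the matching need not be edges of $G$.

\begin{lemma}\label{lem:ham}
Let $G\sim G(n,p)$ with $0.9\log n\le d\le2\log n$. A.a.s.\ the following holds for every set $U$ of at least $n/3$ vertices and every matching $J$ on $U$ with at most $\sqrt n$ pairs. If each vertex of $U$ has at least $(\log n)/500$ neighbours in $U\setminus V(J)$, then $G[U]\cup J$ has a Hamilton cycle containing $J$.
\end{lemma}
\begin{proof}
Fix a small constant $\xi>0$. Call a graph $H$ on $U$ \emph{expanding} if it is connected and $|N_H(A)\setminus V(J)|\ge2|A|$ for all $A\subseteq U$ with $|A|\le n/10$. Call a path in $H\cup J$ \emph{admissible} if it contains, as an edge, every pair of $J$ that it meets.

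\medskip\noindent\emph{Step 1: A sparse expanding subgraph.} Set $n_0=n/\sqrt{\log n}$ and $g=(\log n)^{3/4}$. A.a.s.\ every set of $k\le3n_0$ vertices spans at most $gk$ edges of $G$, since the probability of failure is at most
\[\sum_{k\le3n_0}\Big(\frac{\e n}k\Big)^k\Big(\frac{\e kp}{2g}\Big)^{gk}\le\sum_{k\le3n_0}\Big(\frac{\e n}k\big(5\sqrt{k/n}\big)^g\Big)^k=o(1).\]
Form $G_1$ by keeping each edge of $G$ independently with probability $\xi$. A.a.s.\ $G_1$ has at most $2\xi n\log n$ edges. A.a.s.\ it also has an edge between any two disjoint sets of size $\lceil n_0\rceil$, as there are $\e^{o(n)}$ choices and each fails with probability at most $\e^{-0.9\xi n}$.

Given $U$ and $J$, form $H_0$ from $G_1[U]$ by adding $\lceil\xi\log n\rceil$ edges of $G$ from each vertex of $U$ to $U\setminus V(J)$. If a set $A$ with $|A|\le n_0$ failed to expand, then fewer than $3|A|$ vertices would span at least $\xi|A|(\log n)/2$ edges, which is impossible. If $n_0<|A|\le n/10$, then
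\[|N_{H_0}(A)\setminus V(J)|\ge|U|-|A|-n_0-2\sqrt n\ge n/5.\]
So every component of $H_0$ has more than $n/10$ vertices, and $G_1$ joins any two such sets. Hence $H_0$ is expanding.

\medskip\noindent\emph{Step 2: Rotations.} Let $H$ be expanding, and suppose that $H\cup J$ has no Hamilton cycle containing $J$. A \emph{booster} is a pair in $U$ whose addition to $H$ creates such a cycle or increases the maximum length of an admissible path. We show that there are at least $n^2/200$ boosters.

Let $P=v_0\dots v_k$ be a longest admissible path. If $v_iv_k\in E(H)$ and $v_i\notin V(J)$, then $v_0\dots v_iv_k\dots v_{i+1}$ is also admissible. Let $R$ be the set of last vertices of the paths obtained from $P$ by sequences of these rotations, including $v_k$.

Let $w\notin R\cup V(J)$ be adjacent in $H$ to $v\in R$, and let $P'$ be a rotated path ending at $v$. By maximality, $w$ lies on $P'$, and its successor on $P'$ belongs to $R$. Every edge deleted by a rotation has an end in $R$. So, whether or not an edge of $P$ at $w$ has been deleted, $w$ is adjacent along $P$ to a vertex of $R$. It follows that $|N_H(R)\setminus V(J)|<2|R|$, and hence $|R|>n/10$. Repeating the argument with each vertex of $R$ as the fixed end gives at least $n^2/200$ pairs that are the ends of a longest admissible path.

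Adding such a pair closes a cycle containing every pair of $J$ that it meets. If this cycle does not span $U$, some edge $uw$ of $H$ has $u$ on the cycle and $w$ outside it. Delete a cycle edge at $u$ that is not in $J$, and append $w$, followed by its partner in $J$ if it has one. This is a longer admissible path. So all these pairs are boosters.

\medskip\noindent\emph{Step 3: Finding boosters in $G$.} Boosters are not edges of $H$, and there are $\e^{O(n)}$ choices of $(U,J)$. So the probability that, for some $(U,J)$, the graph $G$ contains some $H$ as in Step~2 with at most $4\xi n\log n$ edges but none of its boosters is at most
\[\e^{O(n)}\sum_{i\le4\xi n\log n}\frac{(n\log n)^i}{i!}(1-p)^{n^2/200}\le\e^{O(n)}\Big(\frac{\e}{4\xi}\Big)^{4\xi n\log n}\e^{-(n\log n)/250}=o(1).\]
Outside this event we can add boosters from $G[U]$ to $H_0$ one at a time. After at most $n$ steps the required cycle appears.
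\end{proof}

\subsection{Assigning codes}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
\emph{The lower bound.} Suppose that $m$ paths cover and separate a set of $y$ leaves. At most $m$ of these leaves lie on only one path, and each path contains at most two leaves. Hence $2y-m\le2m$, that is, $m\ge2y/3$; this count is from~\cite{FK}. If $X_0=0$, it gives the required bound, since at most one vertex is uncovered and $\sp(G)\ge\log_2n$.

If $X_0\ge1$, take at most $\sp(G)+1$ paths that cover and separate $V(G)$. Of these, $X_0$ are isolated vertices. The others cover and separate $n-X_0$ vertices, including $X_1$ leaves. So there are at least $\max(\log_2(n-X_0+1),2X_1/3)$ of them, as required.

\medskip\noindent\emph{Reducing the range.} If $d\le0.9\log n$, then a.a.s.\ all pieces have one vertex by Corollary~\ref{cor:LLN}(c). Theorem~\ref{thm:sparse}(ii) gives $\sp(G)=X_0-1+\lceil2X_1/3\rceil$ with $X_0\ge1$, as required. At $d=2\log n$, a.a.s.\ $X_0=X_1=0$, and the result for larger $d$ follows by monotonicity. So assume that $0.9\log n\le d\le2\log n$.

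Call a vertex \emph{small} if its degree is at most $(\log n)/100$. A binomial variable with parameters $n-O(1)$ and $p$ is this small with probability at most $n^{-0.9+\log(90\e)/100+o(1)}\le n^{-5/6}$. So a.a.s.\ there are at most $n^{1/5}$ small vertices. The expected number of paths of length at most four between two small vertices is $O(n^{1-5/3}(\log n)^4)$, so a.a.s.\ there is none. Assume these properties, the conclusion of Lemma~\ref{lem:ham}, and Lemma~\ref{lem:standard}(a),(c).

Use $x_0$ isolated vertices as trivial paths, and let $V'$ be the set of remaining vertices. Set $k=\lceil\log_2|V'|\rceil$ and $m=\max(k,\lceil2x_1/3\rceil)$. It remains to separate $V'$ with $m$ paths. We give each vertex of $V'$ a \emph{code}, which is a subset of $[m]$. The \emph{trace} of a code is its intersection with $[k]$. A subset of $[k]$ is \emph{free} if it is not the trace of a code already assigned.

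\medskip\noindent\emph{Small vertices.} If $V'$ has a vertex of degree at most one, give the empty code to one such vertex, choosing the isolated vertex if there is one. Give the remaining $x_1\le\lfloor3m/2\rfloor$ leaves distinct codes from among the sets $\{j\}$ with $j\le m$ and $\{2i-1,2i\}$ with $i\le m/2$. Each $j$ lies in the codes of at most two leaves. Give the other small vertices distinct free subsets of $[\lfloor k/2\rfloor]$.

For each small vertex $v$, choose $\min(2,\deg(v))$ neighbours as its \emph{guards}. Guards are not small, and different small vertices have different guards. Give each guard in turn a free subset of $[k]$ containing the trace of the code of its small vertex. This is possible because the trace has at least $2^{k/2}$ supersets. Let $Z$ be the set of vertices coded so far. Then $|Z|\le3n^{1/5}$, and every vertex has at most three neighbours in $Z$.

\medskip\noindent\emph{The other vertices.} Greedily choose a set $Z'\subseteq V'\setminus Z$ of $|Z|$ or $|Z|+1$ vertices, no two with a common neighbour, so that $V_0=V'\setminus(Z\cup Z')$ has even size. There are at least $2^{k-1}-|Z|\ge|V_0|/2$ pairs of free subsets that are complementary in $[k]$. Split $V_0$ into pairs and allot a different complementary pair to each. An independent fair coin for each pair decides which vertex gets which code. Give the vertices of $Z'$ distinct free subsets from those left over, which is possible as $2^k\ge|V'|$.

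Let $v$ be a vertex that is not small, and let $j\in[k]$. Then $v$ has $D\ge(\log n)/100-4$ neighbours in $V_0$. The number of them whose code contains $j$ has mean $D/2$, and it is a constant plus a sum of at most $D$ independent fair bits. So it is below $(\log n)/400$ with probability $n^{-\Omega(1)}$. This event shares a coin with at most $2k\Delta(G)^2$ others. By the Local Lemma, we can fix the coins so that none of these events occurs.

\medskip\noindent\emph{The paths.} Fix $j\in[k]$, and let $U$ be the set of vertices that are not small and whose code contains $j$. Then $|U|\ge|V_0|/2\ge n/3$. Define a matching $J$ on $U$ as follows. For every small vertex of degree at least two whose code contains $j$, include its pair of guards. Include one further pair $e$, consisting of the guards of the at most two leaves whose code contains $j$, completed by vertices of $U\cap V_0$ if necessary.

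Every vertex of $U$ has at least $(\log n)/400-2$ neighbours in $U\setminus V(J)$. By Lemma~\ref{lem:ham}, $G[U]\cup J$ has a Hamilton cycle containing $J$. Delete $e$, replace every other pair of $J$ by the path through its small vertex, and append the leaves to their guards. We obtain a path $P_j$ of $G$ whose vertices are exactly those with $j$ in their code.

For $k<j\le m$, let $P_j$ be a path whose ends are the leaves with $j$ in their code. It is trivial if there is one such leaf, and is omitted if there is none. Such a path exists since all leaves lie in one component, and it contains no other leaf. Two vertices of $V'$ of degree at most one have different codes, and any other two vertices of $V'$ have different traces. So these paths separate $V'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
A.a.s.\ $2X_1/3=(\e^{\gamma_0-\gamma}+o(1))\log_2n$, which settles the case $\gamma<\gamma_0$. If $\gamma>\gamma_0$, then a.a.s.\ $\sp(G)=x_0+\lceil\log_2(n-x_0)\rceil$ and $x_0\le n/2$. Since $n-1$ is not a power of $2$, this equals $\lceil\log_2n\rceil$ exactly when $x_0=0$, that is, when $X_0\le1$. The result follows from Lemma~\ref{lem:standard}(b).
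\end{proof}

\section{The scaling limit: proof of Theorem~\ref{thm:all}}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $d\to\lambda\in(1,\infty)$, then $\sp(G)/n\to c(\lambda)$ in probability by Theorem~\ref{thm:sparse}(i) and Corollary~\ref{cor:LLN}(a).

If $d\to\lambda\in[0,1]$, we argue as in~\cite{LS}. Up to an error of one, $\sp(G)$ is the sum over the components of the least number of paths that cover and separate the component. For a copy of $T\in\cT_{k,0}$, this number is $w_\theta(T)$ for every $\theta$. The Galton--Watson tree is almost surely finite and $\pi_1=\pi_2=0$, so Lemma~\ref{lem:standard}(d) again gives $\sp(G)/n\to c(\lambda)$. In particular $c(\lambda)\le1$ for all $\lambda$, and the first term of~\eqref{eq:c} gives $c(\lambda)\ge\e^{-\lambda}$.

Next we check continuity. Each term of~\eqref{eq:c} is continuous in $(\theta,\lambda)$, and $\sum_{T\in\cT_{k,j}}w_\theta(T)\le k^{k-1+j}$. Since $\lambda\e^{-\lambda}\le1/\e$, the terms with $j=0$ are $O(k^{-3/2})$ uniformly in $\lambda\ge0$. The terms with $j\ge1$ vanish for $\lambda\le1$, and they decay geometrically on compact subsets of $(1,\infty)$. By Lemma~\ref{lem:census}, their sum is at most $\beta(\lambda)$, because pieces with a neighbour lie in the giant component. As $\beta(\lambda)\to0$ when $\lambda\downarrow1$, the function $c_\theta(\lambda)$ is jointly continuous, and so $c$ is continuous. This proves the asymptotic formula for bounded $d$.

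For $\lambda\ge C$, Theorem~\ref{thm:sparse}(ii) and Corollary~\ref{cor:LLN}(a) show that $c(\lambda)=c_{2/3}(\lambda)$. For $j=0,1,2$, the sums $\sum_{T\in\cT_{k,j}}w_{2/3}(T)$ equal $1,2/3,0$ when $k=1$, and $2,2,2$ when $k=2$. The last value comes from two trees of weight $1/3$ and two of weight $2/3$. The terms with $k\ge3$ contribute $O(\lambda^4\e^{-3\lambda})$. Moreover,
\[\pi_1=1-(1+\lambda+\lambda^2/2)\e^{-\lambda}+O(\lambda^3\e^{-2\lambda})\qquad\text{and}\qquad\pi_2=1-O(\lambda\e^{-\lambda}).\]
Substituting in~\eqref{eq:c} gives~\eqref{eq:expansion}. In particular, $c(d)=(2/3+o(1))d\e^{-d}$ as $d\to\infty$, so the remaining case of the theorem is~\eqref{eq:LS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{AA} Y.~Alon and M.~Anastos, The completion numbers of Hamiltonicity and pancyclicity in random graphs, \emph{Random Structures Algorithms} (2025); arXiv:2304.03710.

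\bibitem{AF} M.~Anastos and A.~Frieze, A scaling limit for the length of the longest cycle in a sparse random graph, \emph{J. Combin. Theory Ser. B} 148 (2021), 184--208.

\bibitem{Arr} F.~Arrepol, P.~Asenjo, R.~Astete, V.~Cartes, A.~Gajardo, V.~Henr\'iquez, C.~Opazo, N.~Sanhueza-Matamala and C.~Thraves Caro, Separating path systems in trees, arXiv:2306.00843.

\bibitem{BKW} I.~Benjamini, G.~Kozma and N.~Wormald, The mixing time of the giant component of a random graph, \emph{Random Structures Algorithms} 45 (2014), 383--407.

\bibitem{Bin} A.~Biniaz, P.~Bose, J.-L.~De Carufel, A.~Maheshwari, B.~Miraftab, S.~Odak, M.~Smid, S.~Smorodinsky and Y.~Yuditsky, On separating path and tree systems in graphs, \emph{Discrete Math. Theor. Comput. Sci.} 27:2 (2025), \#12.

\bibitem{Bol} B.~Bollob\'as, \emph{Random graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BBDNS} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia and J.~Skokan, Separating the edges of a graph by a linear number of paths, \emph{Adv. Comb.} (2023).

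\bibitem{CNY} D.~W.~Cranston, J.~Noyman and G.~Yu, Separating path systems of size at most $7.75n$, arXiv:2610.07488.

\bibitem{FK} F.~Foucaud and M.~Kov\v{s}e, Identifying path covers in graphs, \emph{J. Discrete Algorithms} 23 (2013), 21--34.

\bibitem{FR} N.~Fountoulakis and B.~A.~Reed, The evolution of the mixing rate of a simple random walk on the giant component of a random graph, \emph{Random Structures Algorithms} 33 (2008), 68--86.

\bibitem{vdH} R.~van der Hofstad, \emph{Random graphs and complex networks}, Vol.~2, Cambridge University Press, 2024.

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{Kri} M.~Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}; arXiv:1812.11562.

\bibitem{LeeS} C.~Lee and B.~Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012), 293--305.

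\bibitem{LS} L.~Lichev and N.~Sanhueza-Matamala, Vertex-separating path systems in random graphs, \emph{Random Structures Algorithms} 69 (2026), e70091. Statement numbers refer to arXiv:2408.01816.

\bibitem{LM} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{Pos} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Ren} A.~R\'enyi, On random generating elements of a finite Boolean algebra, \emph{Acta Sci. Math. (Szeged)} 22 (1961), 75--81.

\end{thebibliography}

\end{document}
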